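# ON THE FIXPOINT CAPACITY OF THE HOPFIELD MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $\alpha_c(\delta)$ be the largest load at which a pattern of the Hopfield model has a fixpoint within Hamming distance $\delta N$. We determine $\alpha_c(\delta)$ up to $O(\delta/\ln(1/\delta))$ as $\delta\to0$. At this precision the replica formula is correct, while the formula obtained from independent Gaussian fields is too large by $4\delta$. We also show that at every load each pattern has a fixpoint whose overlap with it exceeds a universal positive constant. The capacity is finite for $\delta\le0.195$ and infinite for $\delta\ge0.463$.

---

The comment [B1] by Bovier concerns the number of patterns that a Hopfield network can store when a fraction $\delta$ of errors is tolerated. The replica computation of Amit, Gutfreund and Sompolinsky [AGS] puts the critical ratio $\alpha$ of patterns to neurons at $0.138$. Lower bounds were proved by Newman [N], Loukianova [L1] and Talagrand [Ta], and then by Feng, Shcherbina and Tirozzi [FST], whose criterion, evaluated numerically, gives $0.113$. More recently Stojnic [S] studied the thresholds for energy barriers by random duality, and Ali et al. [A] determined the free energy.

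An upper bound on the capacity has to exclude *every* fixpoint near a pattern, whatever its energy, and here much less is known. Loukianova [L2] showed that the distance to the nearest fixpoint is positive for all $\alpha>0$, and at least about $0.05$ as $\alpha\to\infty$. Gardner [G] computed the expected number of fixpoints. A rigorous bound of this type in [FST] shows that the distance is, to leading order as $\alpha\to0$, at least $\sqrt{\alpha/2\pi}\,e^{-1/2\alpha}$. For large $\alpha$ we know of no result that keeps the distance below $1/2$.

After refuting the capacity formula of [FT], Bovier derived what the assumption of independent Gaussian fields really gives. With $\Phi$ the standard normal distribution function and $y=\Phi^{-1}(1-\delta)$, this prediction and that of [AGS] are
$$
\alpha_G(\delta)=\frac{(1-2\delta)^2}{y^2},\qquad \alpha_{RS}(\delta)=\Big(\frac{1-2\delta}{y}-2\Phi'(y)\Big)^2. \tag{1.1}
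$$
He doubted the first formula, because it needs the empirical law of the fields to be Gaussian uniformly over configurations. His question about perfect retrieval was later settled in [B2]. The two formulas (1.1), however, agree to leading order, so the bound of [FST] cannot separate them.

To state our results, let $\xi^1,\dots,\xi^p$ be independent and uniform on $\{-1,1\}^N$, with $p=[\alpha N]$. Put $J_{ij}=N^{-1}\sum_\mu\xi_i^\mu\xi_j^\mu$ for $i\ne j$, and $J_{ii}=0$. As in [B1], $\sigma$ is a *fixpoint* if
$$
\sigma_i(J\sigma)_i\ge0\quad\text{for all }i. \tag{1.2}
$$
Let $d$ be the Hamming distance divided by $N$. We write "w.h.p." for a probability tending to one as $N\to\infty$, and "w.o.p." (with overwhelming probability) if the convergence is exponentially fast. Let $\alpha_c(\delta)$ be the supremum of those $\alpha$ for which w.h.p. some fixpoint has $d(\sigma,\xi^1)\le\delta$. The letters $c,C$ denote positive absolute constants.

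**Theorem 1.** *There are $\alpha_0,c_0>0$ such that for $0<\alpha\le\alpha_0$ the following holds w.h.p. Fixpoints with $d(\sigma,\xi^1)\le c_0$ exist, any two of them are within distance $Ce^{-1/\alpha}$ of each other, and all of them satisfy*
$$
\Big|d(\sigma,\xi^1)-\Phi(-\alpha^{-1/2})-\frac{e^{-1/\alpha}}{\pi\alpha}\Big|\le Ce^{-1/\alpha}. \tag{1.3}
$$
*Moreover, as $\delta\to0$,*
$$
\alpha_c(\delta)=\alpha_{RS}(\delta)+O\Big(\frac{\delta}{\ln(1/\delta)}\Big)=\alpha_G(\delta)-4\delta+O\Big(\frac{\delta}{\ln(1/\delta)}\Big). \tag{1.4}
$$

**Theorem 2.** *(i) There is $\delta_1<1/2$ such that for every $\alpha>0$, w.o.p., every pattern has a fixpoint within distance $\delta_1$.*

*(ii) For every sufficiently large $\alpha$, w.o.p., the distance from each pattern to the nearest fixpoint lies in $(0.195,\,0.463)$. Hence $\alpha_c(\delta)<\infty$ for $\delta\le0.195$, and $\alpha_c(\delta)=\infty$ for $\delta\ge0.463$.*

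The number $0.195$ comes from a first moment bound of the kind used in [TE, G, FST]. The main new points are Theorem 1 and the existence statements in Theorem 2.

We begin with some notation. For vectors of either dimension $N$ or $n=p-1$, write $\langle x,x'\rangle=N^{-1}\sum x_ix'_i$, $\|x\|^2=\langle x,x\rangle$ and $\|x\|_1=N^{-1}\sum|x_i|$. Functions and products of vectors are taken coordinatewise, and $t_\pm=\max(\pm t,0)$. By a change of signs we may take $\xi^1=\mathbf 1$. Let $X$ be the $N\times n$ matrix of the other patterns, and set
$$
u(x)=\frac{X^Tx}{\sqrt N},\qquad W=\frac{XX^T}{N}-\alpha I,\qquad\text{so that}\quad Jx=\langle\mathbf 1,x\rangle\mathbf 1+Wx+o(1)x. \tag{1.5}
$$
Let $\chi(t)=\max(-K,\min(t,K))$, and define
$$
W^K\sigma=N^{-1/2}X\chi(u(\sigma))-\alpha\sigma,\qquad T_K(\sigma)=\|u(\sigma)-\chi(u(\sigma))\|.
$$
The letter $v$ always denotes a vector in $\{-1,0,1\}^N$, with $\epsilon=\|v\|^2$ and $L(\epsilon)=\epsilon\ln(2e/\epsilon)$. Besides the Bernoulli matrix $X$ we shall use one with independent standard Gaussian entries.

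**Lemma 1.** *Fix $\alpha,\epsilon_0>0$. There is $K_0$ such that for either law of $X$, w.o.p., for all $K\ge K_0$, all $\sigma$, and all $v$ with $\epsilon\ge\epsilon_0$:*

*(a) $\|W\|_{op}\le C(1+\sqrt\alpha)$;*

*(b) $\langle v,Wv\rangle\le C\epsilon\big(\sqrt{\alpha L(\epsilon)}+L(\epsilon)\big)$;*

*(c) $|\langle\sigma,W\sigma\rangle-\langle\mathbf 1,W\mathbf 1\rangle|\le C\sqrt\delta\big(\sqrt{\alpha L(\delta)}+L(\delta)\big)$ if $\delta=d(\sigma,\mathbf 1)\ge\epsilon_0$;*

*(d) $N^{-1}\sum_\mu u_\mu(v)^2\,1_{|u_\mu(v)|>K}\le C\epsilon L(\epsilon)$, and $\|W\sigma-W^K\sigma\|\le C$.*

**Proof.** Part (a) is the standard bound for sample covariance matrices [V, Theorem 4.6.1].

For fixed $v$, the variables $u_\mu(v)/\sqrt\epsilon$ are independent and subgaussian with parameter one. The positive exponential moments of their squares are thus dominated by the Gaussian ones. The chi-square bound [LM, Lemma 1] therefore gives, for any set $S$ of columns,
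$$
\mathbb P\Big[\sum_{\mu\in S}u_\mu(v)^2>\epsilon\big(|S|+2\sqrt{|S|t}+2t\big)\Big]\le e^{-t}. \tag{1.6}
$$
There are at most $e^{NL(\epsilon)}$ vectors with a given $\epsilon$, so $t=2NL(\epsilon)$ proves (b).

If $\sigma=\mathbf 1-2v$, the difference in (c) is $-4\langle u(v),u(\mathbf 1-v)\rangle$. The two vectors are independent, and Bernstein's inequality with the same union bound proves (c).

By (a), the set $S=\{\mu:|u_\mu(v)|>K\}$ has at most $C(1+\alpha)N/K_0^2$ elements. The number of such sets has arbitrarily small exponential rate when $K_0$ is large. A union bound in (1.6) gives the first half of (d). In the same way, all the corresponding submatrices satisfy $\|X_S\|_{op}\le C\sqrt N$ [V, Theorem 4.4.5]. Taking $v=\sigma$, we get $\|W\sigma-W^K\sigma\|\le\|X_S\|_{op}^2/N\le C$. ∎

For Gaussian $X$ and fixed $\sigma$ we can write $X=\sigma u(\sigma)^T/\sqrt N+PX'$. Here $P$ is the projection orthogonal to $\sigma$, and $X'$ is a Gaussian matrix independent of $u(\sigma)$. Hence
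$$
W\sigma=(\beta^2-\alpha)\sigma+\beta Pz,\qquad\beta=\|u(\sigma)\|, \tag{1.7}
$$
where $N\beta^2$ has the $\chi^2_n$ law and $z$ is an independent standard Gaussian vector. We shall often use that $Pz$ is independent of $\langle\sigma,z\rangle$.

As [B1] explains, a central limit theorem for one configuration does not allow us to pass to Gaussian variables. We compare instead the minima over all configurations, after cutting off the large overlaps. Such cutoffs are also used in [FST, A].

Let $\mathcal S_N$ be a nonempty deterministic set of pairs $(\sigma,v)$, and let $F_N$ be a deterministic function on it. Let $\psi$ be Lipschitz in its last argument, and let $\zeta$ be bounded and Lipschitz. Put
$$
\mathcal A(\sigma,v)=F_N(\sigma,v)+\frac1N\sum_i\psi(\sigma_i,v_i,(W\sigma)_i)+\frac1N\sum_\mu\zeta(u_\mu(v)). \tag{1.8}
$$
Define $\mathcal A^K$ in the same way with $W^K\sigma$ in place of $W\sigma$, and let $M=\min_{\mathcal S_N}(\mathcal A^K+\Lambda T_K^2)$.

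**Lemma 2.** *For fixed $K>0$ and $\Lambda\ge0$ there are numbers $M_N$, the same for both laws of $X$, such that $|M-M_N|\le\eta$ w.o.p. for every $\eta>0$.*

**Proof.** Let $M_N$ be the Gaussian expectation of $M$. By uniform approximation we may assume that $\psi$ has three bounded derivatives. Put $Z=\sum_{\mathcal S_N}\exp(-N(\mathcal A^K+\Lambda T_K^2))$, so that $|M+N^{-1}\ln Z|\le\ln6$. All the data can be multiplied by a large constant. It therefore suffices to show that $N^{-1}\ln Z$ concentrates exponentially, and that its expectations under the two laws differ by $o(1)$.

Allow each column to have either law, single out one column $\xi$, and condition on the others. Let $Z'$ be the partition function without this column, and $[\,\cdot\,]$ its Gibbs average. Then $Y=Z/Z'=[e^{-V}]$, where Taylor's formula gives
$$
V=\chi(t_1)t_3+\frac{\chi(t_1)^2}{2N}\sum_i\psi_i''+\zeta(t_2)+\Lambda(t_1-\chi(t_1))^2+o(1).
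$$
Here $(t_1,t_2,t_3)=N^{-1/2}\sum_i\xi_i(\sigma_i,v_i,\psi_i')$, and the derivatives $\psi'_i,\psi''_i$ are evaluated at the fields without $\xi$. The error tends to zero in probability, uniformly in $(\sigma,v)$ and in the other columns. With a constant $C'$ depending only on the data, we also have
$$
-C'(1+|t_3|+\|\xi\|^2)\le V\le C'(1+|t_3|+t_1^2+\|\xi\|^2).
$$
By Jensen's inequality, $\mathbb E_\xi Y^2$ and $\mathbb E_\xi Y^{-\theta}$ are uniformly bounded for some $\theta>0$ and all large $N$. Thus the martingale differences of $\ln Z$ with respect to the columns have bounded conditional exponential moments. This gives the concentration.

Next, truncate $V$ to $[-R,R]$ and call the resulting average $Y_R$. It obeys the same moment bounds, and $\mathbb E_\xi|Y-Y_R|\le C'e^{-R}$. So $\mathbb E_\xi|\ln Y-\ln Y_R|\to0$ uniformly as $R\to\infty$.

For fixed $R$ and $j$, expand $Y_R^j$ as an average over $j$ configurations. The integrand is, up to $o(1)$, a bounded continuous function of $3j$ linear forms in $\xi$ with coefficients $O(N^{-1/2})$. By the central limit theorem, the values of $\mathbb E_\xi Y_R^j$ for the two laws differ by $o(1)$, uniformly. Approximating the logarithm by polynomials on $[e^{-R},e^R]$, we get the same for $\mathbb E_\xi\ln Y$. Replacing the $n$ columns one at a time therefore changes $\mathbb E\ln Z$ by $o(N)$. ∎

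By Lemma 1(a), $|\mathcal A-\mathcal A^K|\le C'T_K$, with $C'$ independent of $K$ and $\Lambda$. Thus for $\Lambda>0$, w.o.p., every $(\sigma,v)\in\mathcal S_N$ satisfies
$$
\min\mathcal A-C'^2/\Lambda\le M\le\mathcal A(\sigma,v)+C'T_K(\sigma)+\Lambda T_K(\sigma)^2. \tag{1.9}
$$

We now turn to small loads. We construct an approximate fixpoint at the distance predicted by [AGS], and then show that every fixpoint near the pattern is very close to it.

**Proof of Theorem 1.** Throughout, $\alpha$ is small and fixed, and statements about $X$ hold w.h.p. Put
$$
\varphi=\Phi'(\alpha^{-1/2}),\qquad w=\sqrt\alpha\,\varphi,\qquad\rho=\varphi/\sqrt\alpha,
$$
so that $\rho w=\varphi^2=e^{-1/\alpha}/2\pi$. A normal density with mean $1+O(w)$ and standard deviation $\sqrt\alpha+O(\varphi)$ is bounded at the point $x$ by
$$
C\rho\,e^{2|x|/\alpha}. \tag{1.10}
$$
By the intermediate value theorem, the replica equation $\sqrt\alpha\,y=1-2\Phi(-y)-2y\Phi'(y)$ has a solution $y=\alpha^{-1/2}-2\varphi/\alpha+O(\varphi)$. For this solution,
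$$
\Phi(-y)=\Phi(-\alpha^{-1/2})+2\varphi^2/\alpha+O(\varphi^2). \tag{1.11}
$$
Set $m=1-2\Phi(-y)$, $\tau=m/y$ and $\gamma=2\Phi'(y)/\tau$. Then $(1-\gamma)\tau=\sqrt\alpha$.

*An approximate fixpoint.* We use an iteration of the type introduced by Bolthausen [Bo]. Starting from $\sigma^0=\mathbf 1$ and $x^{-1}=0$, let
$$
x^t=\frac{u(\sigma^t)-\gamma x^{t-1}}{1-\gamma},\qquad z^{t+1}=\frac{Xx^t}{\sqrt N}-\frac{\alpha\sigma^t}{1-\gamma},\qquad\sigma^{t+1}=f(z^{t+1}),
$$
where $f=\operatorname{sign}(m+\cdot)$.

We need the following case of the state evolution theorem of Wang, Zhong and Fan [WZF] for rectangular matrices with independent entries, which covers Bernoulli $X$. Suppose that $f$ is instead Lipschitz and nonconstant, and that $\gamma x^{t-1}$ is replaced by $\mathbb Ef'(Z_t)\,x^{t-1}$. Then the empirical laws of the rows of $(x^0,\dots,x^t)$ and of $(z^1,\dots,z^t)$ converge almost surely to centered Gaussian laws, in quadratic Wasserstein distance. The second limit $(Z_1,\dots,Z_t)$ has covariance
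$$
\mathbb EZ_{s+1}Z_{t+1}=\frac{\alpha}{(1-\gamma)^2}\,\mathbb Ef_sf_t,\qquad f_0=1,\quad f_s=f(Z_s).
$$
The theorem requires these covariance matrices to be nonsingular, which follows by induction because $f$ is nonconstant.

The conclusion extends to our $f$. Approximate it by piecewise linear ramps. By induction on $t$, the variances tend to $\tau^2$, the coefficients $\mathbb Ef'(Z_t)$ tend to $\gamma$, and the iterates approach ours in $\limsup_N\|\cdot\|$. The last point uses Lemma 1(a) and the absence of an atom at $-m$ in the limit laws.

Let $r_t$ be the correlation of $Z_t$ and $Z_{t+1}$. Differentiating the bivariate normal distribution function in its correlation gives
$$
1-r_{t+1}=2\,\mathbb P[f_t\ne f_{t+1}]=\frac2\pi\int_{r_t}^1\frac{e^{-y^2/(1+s)}}{\sqrt{1-s^2}}\,ds\le C\varphi\sqrt{1-r_t}.
$$
So we can fix $t\ge2$, independent of $N$, with $1-r_t\le C\varphi^2$. Put $\sigma^*=\sigma^t$ and $h^*=m\mathbf 1+W\sigma^*$. Then $d(\sigma^*,\mathbf 1)\to\Phi(-y)$ and $J\sigma^*=h^*+o(1)$. Since $u(\sigma^*)=(1-\gamma)x^t+\gamma x^{t-1}$, we have $\lim_K\lim_NT_K(\sigma^*)=0$ and
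$$
h^*=m\mathbf 1+(1-\gamma)z^{t+1}+\gamma z^t+\frac{\alpha\gamma}{1-\gamma}\,\sigma^{t-1}.
$$

The last term is $O(w)$. Write $Z_{t+1}=r_tZ_t+\tau\sqrt{1-r_t^2}\,Z'$, with $Z'$ standard normal and independent of $Z_t$. In the limit, a coordinate of $h^*$ differs from $(1-O(\varphi^2))(m+Z_t)$ by at most $Cw(1+|Z'|)$. Integration against (1.10) gives
$$
\|(\sigma^*h^*)_-\|_1\le C\rho w^2=C\varphi^4/\rho. \tag{1.12}
$$
The limiting coordinate is also within $O(w)$ of a normal variable covered by (1.10). Hence the fraction of sites with $|h_i^*|\le x$ is at most $C\rho x$ for $w\le x\le\alpha$, and at most $e^{-1/9\alpha}$ for $x=1/2$. It follows that $A(v)=\langle|v|,|h^*|\rangle$ satisfies
$$
A(v)\ge c\,\epsilon\min(\epsilon/\rho,\alpha)\ \text{ if }\epsilon\ge C\varphi^2,\qquad A(v)\ge\epsilon/4\ \text{ if }\epsilon\ge3e^{-1/9\alpha}. \tag{1.13}
$$

*A first localization.* Let $\sigma=\sigma^*+2v$ be a configuration, so that $d(\sigma,\sigma^*)=\epsilon$. Suppose that either $\sigma$ is a fixpoint or $\langle\sigma,J\sigma\rangle\ge\langle\sigma^*,J\sigma^*\rangle$. In the first case $\langle v,J\sigma\rangle\ge0$. So in both cases $-\langle v,J\sigma^*\rangle\le2\langle v,Jv\rangle_+$. Since $v=-\sigma^*$ on its support, (1.12) gives
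$$
A(v)\le C\varphi^4/\rho+2\epsilon^2+2\langle v,Wv\rangle_+. \tag{1.14}
$$
We show that (1.14) and $\epsilon\le2c_0$ imply $\epsilon\le C\varphi^2$.

For $\epsilon\ge\varphi^{3/2}$, Lemma 1(b) bounds the right side of (1.14) by $C\epsilon\sqrt{L(\epsilon)}$. If $c_0$ is small, this contradicts (1.13) for $3e^{-1/9\alpha}\le\epsilon\le2c_0$. It also contradicts (1.13) for $\varphi^{3/2}\le\epsilon\le3e^{-1/9\alpha}$, since there both $\sqrt{L(\epsilon)}/\alpha$ and $\rho\sqrt{L(\epsilon)}/\epsilon$ are exponentially small in $1/\alpha$. Thus $\epsilon\le\varphi^{3/2}$.

Lemma 1(b) alone would lead to $\epsilon\le C\varphi^2/\alpha$, which is just the size of the term we want to identify. We must therefore remove the logarithm in $L$. The reason this can be done is that few vectors $v$ are supported where the field is small.

*Removing the logarithm.* Let $\mathcal S_N$ consist of all pairs $(\sigma,v)$ with $w/2\le d(\sigma,\mathbf 1)\le2w$ and $\varphi^2\le\epsilon\le\varphi^{3/2}$. For such a pair put
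$$
h=m\mathbf 1+W\sigma,\qquad B=\|(\sigma h)_-\|_1+\langle|v|,|h|\rangle.
$$
Fix $k\ge1$. We claim that for Gaussian $X$, and for $\alpha$ small enough depending on $k$,
$$
\langle v,Wv\rangle\le\frac B4+\frac{Ck^2\varphi^4}{\rho}+\frac{9\epsilon^2}{k\rho}\quad\text{on all of }\mathcal S_N. \tag{1.15}
$$

By Lemma 1(c) and $\langle\mathbf 1,W\mathbf 1\rangle\to0$, all the relevant $\sigma$ have $|\beta^2-\alpha|\le Cw$. Fix a pair and use (1.7). The component of $u(v)$ along $u(\sigma)$ has squared norm $\omega^2/\beta^2$, where $\omega=\langle v,W\sigma+\alpha\sigma\rangle$. The orthogonal component has squared norm $\|Pv\|^2\chi^2_{n-1}/N$, independently of $(\beta,z)$. By (1.6), outside an event of conditional probability $e^{-Ns}$,
$$
\langle v,Wv\rangle\le\omega^2/\beta^2+2\epsilon\sqrt{\alpha s}+2\epsilon s. \tag{1.16}
$$

We choose $s=B/(kw)+C_1k\varphi^2$ and sum the exceptional probabilities over all pairs, on the event $|\beta^2-\alpha|\le Cw$. By independence, imposing $|\langle\sigma,z\rangle|\le\varphi$ costs at most a factor $2$. Then $|h_i-\tilde h_i|\le Cw$ for all $i$, where $\tilde h_i=m+\beta z_i$. The law of $(\beta,\tilde h)$ does not depend on $\sigma$, so we can sum over $\sigma_i$ and $v_i$ site by site. Site $i$ contributes at most $1+Ce^{-|\tilde h_i|/kw}$. By (1.10), the total is at most
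$$
2e^{-C_1k\varphi^2N}(1+C\rho kw)^N,
$$
which tends to zero if $C_1$ is a large absolute constant. So (1.16) holds for all pairs.

Now $|\omega|\le B+2\epsilon$, and $|\omega|\le C\sqrt\epsilon$ by Lemma 1(a). Hence $\omega^2\le C\sqrt\epsilon\,B+4\epsilon^2$. Furthermore,
$$
2\epsilon\sqrt{\alpha s}\le\frac{kws}8+\frac{8\epsilon^2}{k\rho},\qquad kws=B+\frac{C_1k^2\varphi^4}{\rho}.
$$
The ratios $\sqrt\epsilon/\alpha$, $\epsilon/w$ and $\rho/\alpha$ tend to zero with $\alpha$, uniformly on $\mathcal S_N$. Thus (1.16) implies (1.15).

To return to Bernoulli patterns, apply Lemma 2 to
$$
\mathcal A=\frac B4+\alpha\epsilon+\frac{9\epsilon^2}{k\rho}-\frac1N\sum_\mu\min(u_\mu(v)^2,K_0^2),
$$
where $K_0$ is given by Lemma 1 with $\epsilon_0=\varphi^2$. By (1.15), $\min\mathcal A\ge-Ck^2\varphi^4/\rho$ in the Gaussian model. In (1.9) take first $\Lambda$ and then $K$ large. We obtain $\mathcal A(\sigma^*,v)\ge-2Ck^2\varphi^4/\rho$ in the Bernoulli model, for all $v$ in our range.

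By Lemma 1(d), removing the cutoff $K_0$ costs at most $C\epsilon^2/\alpha$. Together with (1.12), this gives
$$
\langle v,Wv\rangle\le\frac{A(v)}4+\frac{Ck^2\varphi^4}{\rho}+\frac{10\epsilon^2}{k\rho}.
$$
Inserting this in (1.14) and using (1.13), we find that either $\epsilon\le C\varphi^2$ or
$$
\tfrac c2\,\epsilon^2\le Ck^2\varphi^4+21\epsilon^2/k.
$$
With $k=\max(1,100/c)$ we get $\epsilon\le C\varphi^2$ in both cases.

*Conclusion.* Every fixpoint within $c_0$ of $\mathbf 1$ is thus within $C\varphi^2$ of $\sigma^*$. With (1.11), this proves (1.3) and the bound on mutual distances. A maximizer of $\langle\sigma,J\sigma\rangle$ in the ball of radius $2c_0$ about $\sigma^*$ also satisfies (1.14). It therefore lies in the interior of the ball and is a fixpoint.

For (1.4) we must exclude the loads $\alpha\ge\alpha_0$. The empirical law of $J\mathbf 1$ tends to the normal law with mean $1$ and variance $\alpha$, by the first step of the state evolution with $\gamma=0$. So at least a fraction $c_1=\Phi(-2-\alpha_0^{-1/2})$ of its entries lie below $-\sqrt\alpha$. By Lemma 1(a), a fixpoint within distance $\delta$ would satisfy
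$$
(c_1-\delta)\alpha\le\|J(\sigma-\mathbf 1)\|^2\le C(1+\alpha)\delta.
$$
This is impossible for small $\delta$, uniformly in $\alpha\ge\alpha_0$.

Finally, the upper and lower bounds on $d(\sigma,\xi^1)$ in (1.3) are increasing for small $\alpha$, with derivatives asymptotic to $\frac12\alpha^{-3/2}\varphi$. Both $\alpha_c(\delta)$ and, by (1.11), $\alpha_{RS}(\delta)$ lie between their inverse functions. These differ by $O(\alpha^{3/2}\varphi)=O(\delta/\ln(1/\delta))$. The second equality in (1.4) follows from $\Phi'(y)/y=\delta(1+O(y^{-2}))$. ∎

In particular, the uniform convergence questioned in [B1] fails, and it fails at the fixpoints themselves. It would force their distance $\delta$ to satisfy $\delta=\Phi(-(1-2\delta)/\sqrt\alpha)+o(1)$. By (1.3), the right side equals $\Phi(-\alpha^{-1/2})+O(e^{-1/\alpha})$, which misses the term $e^{-1/\alpha}/\pi\alpha$ on the left.

For general loads we look for configurations that satisfy (1.2) with a positive margin before the first pattern is stored. If there are exponentially many, one of them is correlated with that pattern, and the margin absorbs its effect.

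Configurations with a margin were found in the Sherrington–Kirkpatrick model and in random graphs by Dandi, Gamarnik and Zdeborová [DGZ] and by Minzer, Sah and Sawhney [MSS]. We follow their scheme of a second moment bound combined with concentration. We choose the energy so that the stabilities have a shifted half-normal law. This allows the second moment to be bounded by hand at every load.

Let $\kappa=\sqrt{2/\pi}$. Given $g\ge0$, define $a>0$, $b$, $\lambda$ and $\Sigma$ by
$$
b=a+\kappa,\qquad ab=\alpha+g,\qquad\lambda=\frac ab,\qquad\Sigma=\frac\alpha2\ln\frac{eb^2}\alpha-ab+\frac{a^2}2.
$$

**Lemma 3.** *Let $X$ be Gaussian, and assume*
$$
\Sigma>0,\qquad 0<g\le\kappa b\Big(\lambda-2+\frac2{\sqrt{1+\lambda}}\Big). \tag{1.17}
$$
*For every $\eta>0$ and all sufficiently large $K$, with probability $e^{-o(N)}$ there are at least $e^{N\Sigma-o(N)}$ configurations with $T_K(\sigma)\le\eta$ and $\min_i\sigma_i(W\sigma)_i\ge g-N^{-1/5}$.*

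**Proof.** Let $\mathcal N$ count the configurations that have these two properties and also satisfy $|\beta-b|\le N^{-1/4}$.

*First moment.* Take $\sigma=\mathbf 1$ and put $\bar z=\langle\mathbf 1,z\rangle$. By (1.7), $(W\mathbf 1)_i=\beta(\beta+z_i-\bar z)-\alpha$. The condition on $\beta$ has probability $\exp N(\frac\alpha2\ln(eb^2/\alpha)-\frac{b^2}2+o(1))$. Given such a $\beta$, the independence of $Pz$ and $\bar z$ shows that the margin condition has probability at least
$$
\frac{\mathbb P[\min_iz_i\ge a,\ |\bar z-b|\le N^{-1/4}]}{\mathbb P[|\bar z-b|\le N^{-1/4}]}=\exp N\Big(\frac{b^2}2-\ln2-a\kappa-\frac{a^2}2+o(1)\Big).
$$
For the numerator, shift each $z_i$ by $a$ and use that a half-normal variable has mean $\kappa$. The direction of $u(\sigma)$ is uniform and independent of these events, so $T_K\le\eta$ has conditional probability tending to one when $K$ is large. Hence $\mathbb E\mathcal N\ge e^{N\Sigma-o(N)}$.

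*Second moment.* Consider two configurations $\sigma,\sigma'$ with overlap $q=\langle\sigma,\sigma'\rangle$. For a small $\eta_0>0$, the pairs with $|q|\ge1-\eta_0$ contribute at most $e^{N\Sigma/2}\,\mathbb E\mathcal N\le(\mathbb E\mathcal N)^2$ to $\mathbb E\mathcal N^2$. So assume $|q|<1-\eta_0$.

Let $D$ be the matrix with columns $\sigma,\sigma'$. Put $Q=D^TD/N$ and $Y=XX^TD/N$. Then $G=D^TY/N$ is the Gram matrix of $u(\sigma)$ and $u(\sigma')$. Let $r=G_{12}/\sqrt{G_{11}G_{22}}$ and $\nu=\frac2\pi\arcsin r$. In the rest of this proof the subscripts $\pm$ are labels:
$$
q_\pm=\frac{1\pm q}2,\quad r_\pm=\frac{1\pm r}2,\quad\nu_\pm=\frac{1\pm\nu}2,\quad\ell_\pm=\frac{r_\pm}{q_\pm},\quad e_\pm=\frac{r_\pm}{\nu_\pm}-1.
$$

Suppose that both configurations are counted. The mean of $(\sigma_iY_{i1}+\sigma'_iY_{i2})/2$ over $I_\pm=\{i:\sigma_i=\pm\sigma'_i\}$ is then $b^2\ell_\pm+o(1)$, and each term is at least $ab-o(1)$. Thus $\ell_\pm\ge\lambda-o(1)$. So $Q$ and $G$ stay in a compact set of positive definite matrices, and all errors below are uniform. By continuity we may write
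$$
\ell_\pm=\ell(y_\pm),\qquad\ell(y)=\lambda+(1-\lambda)y,\qquad y_\pm\ge0.
$$

The Wishart density of $G$ is
$$
\exp N\Big(\alpha\ln\frac{eb^2}\alpha+\frac\alpha2\ln(\ell_+\ell_-)-\frac12\operatorname{tr}Q^{-1}G+o(1)\Big).
$$
As in (1.7), given $G$ we have $Y=Y'+DQ^{-1}(G-\Theta)$. Here $Y'$ has independent centered Gaussian rows with covariance $G$, and $\Theta=D^TY'/N$ is independent of $Y$. The event $|\Theta-G|\le N^{-1/4}$ has probability $\exp N(-\frac12\operatorname{tr}Q^{-1}G+o(1))$, and on it $Y'=Y+o(1)$ in every entry. We intersect with this event and divide by its probability, which cancels the trace term.

It remains to estimate an event for the independent rows of $Y'$. Let $x_i$ and $x_i'$ be half the sum and half the difference of $\sigma_iY'_{i1}/\sqrt{G_{11}}$ and $\sigma_i'Y'_{i2}/\sqrt{G_{22}}$. On $I_\pm$ these are independent normal variables with variances $r_\pm$ and $r_\mp$. They must satisfy $x_i\ge a+|x_i'|-o(1)$, and the mean of $x_i$ over $I_\pm$ must be $b\ell_\pm+o(1)=a+\kappa y_\pm+o(1)$.

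Shift each $x_i$ by $a-o(1)$. The cone $\{x\ge|x'|\}$ has Gaussian measure $\nu_\pm/2$, and the conditional mean of $x$ on it is $\kappa(1+e_\pm)$. The cone is convex, so by the Brascamp–Lieb variance inequality [BL] the conditional log-Laplace transform of $x$ has second derivative at most $r_\pm$. By Chernoff's bound, the block $I_\pm$ contributes an exponent at most
$$
-ab+\frac{a^2}{2\ell_\pm}+q_\pm\ln\frac{\nu_\pm}2-\frac{\kappa^2(y_\pm-1-e_\pm)^2}{2\ell_\pm},
$$
where the first two terms are the cost of the shift.

The number of pairs has exponent $\ln2-\sum_\pm q_\pm\ln q_\pm$, and $\sum_\pm q_\pm\ln(\nu_\pm/q_\pm)\le0$. The total exponent is therefore at most $2\Sigma+\frac{\kappa^2}2\mathcal E$, where
$$
\mathcal E=\sum_\pm\Big[\frac{\alpha\ln\ell_\pm+a^2(\ell_\pm^{-1}-1)}{\kappa^2}-\frac{(y_\pm-1-e_\pm)^2}{\ell_\pm}\Big]. \tag{1.18}
$$
By the Paley–Zygmund inequality, the lemma follows once we show $\mathcal E\le0$.

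*The inequality $\mathcal E\le0$.* Put $\theta=\lambda-g/(\kappa b)$. By (1.17),
$$
2-2/\sqrt{1+\lambda}\le\theta\le1. \tag{1.19}
$$
With $s=(y-1)/\ell(y)$, differentiation in $y$ gives
$$
s'=\frac1{\ell^2},\qquad(\ell s^2)'=\frac{(y-1)(1+\ell)}{\ell^2},\qquad\frac{(\alpha\ln\ell+a^2/\ell)'}{\kappa^2}=\frac{\theta+\alpha b^{-2}(y-1)}{\ell^2}.
$$
Integrate from $1$ to $y$, using $\alpha b^{-2}\le\lambda\le\ell$. The first fraction in (1.18) is then at most $\theta s+\frac\lambda{1+\lambda}\ell s^2$. Consequently,
$$
\mathcal E\le\sum_\pm\Big[\theta s_\pm+2s_\pm e_\pm-\frac{\ell_\pm s_\pm^2}{1+\lambda}-\frac{e_\pm^2}{\ell_\pm}\Big]\le\sum_\pm\Big[\theta s_\pm+2s_\pm e_\pm-\frac{2|s_\pm e_\pm|}{\sqrt{1+\lambda}}\Big].
$$

By symmetry assume $r\ge0$, so that $e_+\ge0\ge e_-$. The two numbers $r_\pm s_\pm=(r_\pm-q_\pm)/(1-\lambda)$ add up to zero. Hence $s_\pm=\pm tr_\mp$ for some real $t$, and
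$$
\mathcal E\le-\theta rt+2\Gamma t-\frac{2\Gamma|t|}{\sqrt{1+\lambda}},\qquad\Gamma=r_-e_+-r_+e_-=\frac{(r-\nu)(1+r\nu)}{1-\nu^2}. \tag{1.20}
$$
The function $\nu/r=\nu/\sin(\pi\nu/2)$ is a power series in $\nu^2$ with positive coefficients, so it is convex in $\nu^2$. Therefore $(1-\nu/r)/(1-\nu^2)$ increases from $1-2/\pi$ to $1/2$ on $[0,1]$. This gives
$$
(1-2/\pi)\,r\le\Gamma\le r.
$$
For $t\ge0$, the right side of (1.20) is nonpositive by $\Gamma\le r$ and (1.19). For $t<0$, it is at most $r|t|\big(1-(2+\sqrt2)(1-2/\pi)\big)\le0$. ∎

**Proof of Theorem 2.** By a union bound it suffices to treat the first pattern. Let $H(x)=-x\ln x-(1-x)\ln(1-x)$. Assume (1.17), and let $m\in(0,1)$ satisfy
$$
m<g,\qquad H(m/2)<\Sigma. \tag{1.21}
$$
We first show that w.o.p. there is a fixpoint whose overlap with $\xi^1$ is as close to $m$ as we wish.

*Obtaining the overlap.* Let $S$ be any set of at least $e^{NH(m/2)}$ configurations, and let $\sigma$ be uniform on $S$. Let $\pi_i$ be the smaller of the two conditional probabilities of $\sigma_i$ given $\sigma_1,\dots,\sigma_{i-1}$. The chain rule for entropy and the concavity of $H$ give $N^{-1}\sum\mathbb E\pi_i\ge m/2$.

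Following Marton [M], couple $\sigma$ coordinate by coordinate with a uniform $\xi\in\{-1,1\}^N$, so that the conditional probability of a mismatch at $i$ is $\frac12-\pi_i$. This shows that $\mathbb E\max_{\sigma\in S}\langle\sigma,\xi\rangle\ge m$.

The expected maximum is zero for a single point, and adding a point raises it by at most $2/\sqrt N$. So some subset of $S$ has expected maximum $m+O(N^{-1/2})$. By the bounded differences inequality, w.h.p. some $\sigma\in S$ has $|\langle\sigma,\xi\rangle-m|\le N^{-1/4}$.

Apply this to the set in Lemma 3, with $\xi$ independent of $X$. Multiplying the rows of $X$ by the signs $\xi_i$ preserves its law. So, with probability $e^{-o(N)}$, one of the configurations in Lemma 3 has $|\langle\sigma,\mathbf 1\rangle-m|\le N^{-1/4}$.

*Obtaining a fixpoint.* Use Lemma 2 on the configurations with this overlap, with $v=0$ and $\mathcal A=\|(g\mathbf 1-\sigma W\sigma)_+\|_1$. An event of probability $e^{-o(N)}$ must meet any event that holds w.o.p. So for any $\Lambda$, the right half of (1.9) makes $\limsup M_N$ as small as we like when $K$ is large.

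Now apply the left half of (1.9) to the Bernoulli model, with $\Lambda$ large. For every $\eta>0$, w.o.p., there is $\sigma^*$ with overlap $m+o(1)$ and $\mathcal A(\sigma^*)\le\eta$. By (1.5) and Lemma 1(b), every configuration $\sigma=\sigma^*+2v$ at distance $\epsilon$ from it satisfies
$$
\tfrac14\big(\langle\sigma,J\sigma\rangle-\langle\sigma^*,J\sigma^*\rangle\big)\le-(g-m)\epsilon+\eta+\epsilon^2+C\epsilon\big(\sqrt{\alpha L(\epsilon)}+L(\epsilon)\big)+o(1).
$$
The right side is negative if we choose first $\epsilon$ and then $\eta$ small. A maximizer of $\langle\sigma,J\sigma\rangle$ in the ball of radius $\epsilon$ about $\sigma^*$ thus lies in the interior. It is a fixpoint, and its overlap is within $2\epsilon+o(1)$ of $m$.

*Choice of parameters.* For $g=1$ and $\alpha\to\infty$, we have $\lambda\to1$, $b\to\infty$ and $\Sigma\to\kappa^2/4=1/2\pi$. So (1.17) holds for large $\alpha$. Since $H(0.0371)<0.1587<1/2\pi$, we may take $m=0.0742$ for all $\alpha$ above some $\alpha_2$. This proves the upper bound in (ii).

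For small loads we use Newman's argument [N]. By Lemma 1(c), on the sphere of radius $\delta$ about $\mathbf 1$,
$$
\langle\sigma,J\sigma\rangle-\langle\mathbf 1,J\mathbf 1\rangle\le-4\delta(1-\delta)+C\sqrt\delta\big(\sqrt{\alpha L(\delta)}+L(\delta)\big).
$$
This is negative for a small absolute $\delta$ and all $\alpha$ below some $\alpha_1$. The sphere then encloses a fixpoint.

It remains to treat $\alpha\in[\alpha_1,\alpha_2]$. At $g=0$ we have $\Sigma=\frac a2\big(b\ln(b/a)-(b-a)\big)>0$. Also $\lambda-2+2/\sqrt{1+\lambda}>0$, by strict convexity. By compactness, a single pair $g,m>0$ satisfies (1.17) and (1.21) on the whole interval. This proves (i).

*The lower bound.* By (1.5), a fixpoint has $\|(\sigma W\sigma)_-\|_1\le2$. By Lemma 1(d), replacing $W$ by $W^K$ changes this quantity by at most an absolute constant, for either law. In view of Lemma 2 with $\Lambda=0$, it suffices to prove the following for Gaussian $X$, any constant $C'$ and all large $\alpha$: w.h.p., no $\sigma$ within distance $0.195$ of $\mathbf 1$ has $\|(\sigma W\sigma)_-\|_1\le C'$.

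The probability of this inequality does not depend on $\sigma$, so take $\sigma=\mathbf 1$. By (1.7), $(W\mathbf 1)_i=\beta(z_i-\bar z+2t)$, where $2t=\beta-\alpha/\beta$. The large deviation rate of $\beta$ is $\frac12(\beta^2-\alpha-\alpha\ln(\beta^2/\alpha))$. As $\alpha\to\infty$ it tends to $t^2$, uniformly for $|t|\le1$. Since $1>\ln2$, we may discard $|t|>1$.

Put $\eta=4C'/\sqrt\alpha$. Given $t$, intersect with the independent event $|\bar z-2t|\le N^{-1/4}$ and divide by its probability. The conditional probability that we want to estimate is then at most
$$
e^{2t^2N+o(N)}\,\mathbb P\big[\|z_-\|_1\le\eta,\ |\bar z-2t|\le N^{-1/4}\big]\le e^{\sqrt\eta N+o(N)}\Big(\mathbb E\,e^{tz_1-(z_1)_-/\sqrt\eta}\Big)^N.
$$
The last expectation tends to $e^{t^2/2}\Phi(t)$ as $\eta\to0$, uniformly for $|t|\le1$. Including the rate of $\beta$, the exponent for one configuration is asymptotically at most $\max_t(\ln\Phi(t)-t^2/2)$.

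This function has second derivative at most $-1$. At $t=1/2$ its value is below $-0.4939$ and its derivative lies in $(0,0.01)$. Its maximum is therefore below $-0.4938$. Since $H(0.195)<0.4934$, a union bound completes the proof. ∎

To sum up, the doubts expressed in [B1] about the Gaussian formula are confirmed at both ends of the range. For small $\delta$ it overestimates the capacity by $4\delta$, and the replica equations supply exactly the missing term. For $\delta\ge0.463$ it gives a finite value where the true one is infinite. The fixpoints responsible for this lie behind energy barriers of height proportional to $N$, although we do not claim that the dynamics started at a pattern finds them. The exact point between $0.195$ and $0.463$ at which the capacity becomes infinite remains open.
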